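# Freezing transition of the random bond RNA model: exact location at Lévy index 4/3 for dilute disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the boundary of the molten phase of RNA secondary structures with independent random pairing energies, in the limit where favourable pairs are rare. The transition is governed by the moment of order 4/3 of the Boltzmann factor of a pair. We prove that the homopolymer exponents survive when a centred moment of any order $p>4/3$ is small, even if the variance is infinite, and that 4/3 is optimal. For Gaussian energies of unit variance and large mean $\Lambda$, this gives $T_c\simeq 7/(6\Lambda)$. For exponential energies, the largest pairing weight of a base has the exact singularity $(1-w)^{\mu(T)-1}$ with $\mu(T)=T$. There $\mu(T_c)$ is never below 4/3 and tends to 4/3, whereas simulations with another energy law had suggested $\mu(T_c)=1$. For $4/3<\mu<2$ the roughness exponent is 1/2, but the weights of long pairs are multifractal: in the dilute limit their $k$-th moment decays with exponent $\frac32\min(k,\mu)$.

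## I. Introduction

Random RNA secondary structures are expected to be molten at high temperature and glassy at low temperature [1–5]. The molten phase has the exponents of the homopolymer [6]: pair probabilities decay as $l^{-3/2}$, and the roughness exponent is $\zeta=1/2$. The temperature $T_c$ separating the two phases has been estimated by simulation [1,2,5].

Monthus and Garel [1] proposed to read $T_c$ from the pairing weights. For energies uniform on $[-2.5,-1.5]$, they found that below a temperature $T_{gap}$ the largest weight of a base has a density $P_1(w)\sim(1-w)^{\mu(T)-1}$, as in a Lévy sum of index $\mu$. Their data placed the transition at $\mu(T_c)=1$. They also indicated that above $T_c$ frozen pairs exist only up to a finite length.

Here we determine the critical index by proof. For three energy laws in which favourable pairs are rare, we obtain matching upper and lower bounds on $T_c$. In all three,

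$$\mu(T_c)\longrightarrow \tfrac43 .$$

We also compute the scaling of the weights of long pairs above $T_c$.

The value 4/3 has a simple heuristic origin. The largest of $N^2$ Boltzmann factors with Lévy index $\mu$ is of order $N^{2/\mu}$, while imposing one long pair costs a factor $N^{3/2}$. The hard part is to show that nothing destroys the molten phase earlier. The second moment is useless in this regime, and short pairs make the annealed partition function an unsuitable normalization. We normalize instead by a random partition function with open ends, whose negative moments can be bounded self-consistently.

Section II defines the model and recalls earlier work. Section III gives exact results on the weights seen by one base. Section IV treats long pairs and locates the transition. Its main input is proved in Section V, using a moment inequality derived in the Appendix. Section VI concludes.

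## II. Model and observables

### A. Partition function

A secondary structure on an ordered set $I$ of bases is a set of disjoint, non-crossing pairs. As in [1], neighbours may pair. The energies $\epsilon_{ij}$ are independent and identically distributed, and

$$X_{ij}=e^{-\epsilon_{ij}/T},\qquad Z_I=\sum_{\mathcal C}\prod_{(i,j)\in\mathcal C}X_{ij},\qquad Z_\emptyset=1 .$$

We write $Z_N$ when $I=\{1,\dots,N\}$. The disorder average is $\mathbb E$, with $\|Y\|_k=(\mathbb E|Y|^k)^{1/k}$ and $m=\mathbb EX$.

We assume $\mathbb EX^\alpha<\infty$ for some $\alpha\in(0,1]$. A structure is determined by which bases open a pair, close a pair or stay unpaired. Hence $\mathbb EZ_N^\alpha\le(1+2\sqrt{\mathbb EX^\alpha})^N$. By superadditivity, the following limit exists and is finite:

$$0\le f=\lim_{N\to\infty}N^{-1}\mathbb E\ln Z_N\le\ln(1+2\sqrt m).\tag{1}$$

We call the model **molten** at temperature $T$ if

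$$\mathbb E\ln Z_N=Nf-\left(\tfrac32+o(1)\right)\ln N.\tag{2}$$

Summing over dyadic lengths shows that (2) is equivalent to an average cost $(\frac32+o(1))T\ln N$ for pinching the chain into two halves. This is the signature of the molten phase used in [2,5].

### B. Pair probabilities

Let $Z^{in}$ and $Z^{out}$ be the partition functions of the bases inside and outside the pair $(i,j)$. The probability of this pair is

$$P_{ij}=\frac{X_{ij}\chi_{ij}}{1+X_{ij}\chi_{ij}},\qquad \chi_{ij}=\frac{Z^{in}Z^{out}}{Z_N|_{X_{ij}=0}}\in(0,1],\tag{3}$$

and $\chi_{ij}$ is independent of $X_{ij}$. Partition functions are invariant under cyclic rotation of the bases. The law of $P_{ij}$ therefore depends only on $N$ and on $d=\min(j-i,N-j+i)$.

### C. Height and overlap

The mean height and the length-weighted overlap are

$$h_N=\frac1N\sum_{i<j}(j-i)\,\mathbb EP_{ij},\qquad \Omega_N=\frac1N\sum_{i<j}(j-i)\,\mathbb EP_{ij}^2 .\tag{4}$$

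In [1], the high-temperature phase is recognized by $h_N\sim N^{1/2}$ together with bounded $\Omega_N$. We also use the moments of macroscopic pairs,

$$\Psi_N(k)=\frac1N\sum_{N/4\le l\le3N/4}\mathbb EP_{1,1+l}^k .\tag{5}$$

### D. Three dilute energy laws

Each law below has a dilution parameter $\Lambda$, which is sent to infinity after $N$. The third column defines an index $\mu(T)$, whose meaning is given by Proposition 1 and Theorem 3. The last column is the transition temperature that we obtain.

| Law | Energy $\epsilon$ | $\mu(T)$ | $T_c$ as $\Lambda\to\infty$ |
|---|---|---|---|
| Gaussian | mean $\Lambda$, variance 1 | $2\Lambda T-1$ | $7/(6\Lambda)$ |
| Exponential | $\Lambda-E$, with $E$ exponential of mean 1 | $T$ | $4/3$ |
| Binary | $-1$ with probability $e^{-\Lambda}$, otherwise $0$ | $\Lambda T$ | $4/(3\Lambda)$ |

### E. The transition in previous works

Bundschuh and Hwa [2] solved the two-replica problem, which shows that weak disorder is perturbatively irrelevant. They also argued that rare complementary segments destabilize the molten phase at low temperature. Our Theorem 2 is a quantitative form of their rare-region idea.

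The field theory of Lässig, Wiese and David [3,4] predicts $\mathbb EP^2\sim l^{-3}$ throughout the molten phase. Baez, Wiese and Bundschuh [5] located $T_c$ numerically for centred Gaussian energies, using the ratios $\mathbb EP^2/\mathbb EP$ and $(\mathbb EP)^2/\mathbb EP^2$. They noted that both ratios could in principle vanish on a whole interval of temperatures, but saw no sign of it. Theorem 3 exhibits such an interval at large $\Lambda$.

Non-integer moments are a classical tool for directed polymers [7]. In that setting the threshold $1+2/d$, with $d$ the transverse dimension, was found by Viveros [8] for heavy-tailed disorder and by Junk and Lacoin [9] at the critical point. Our value 4/3 is the RNA counterpart of that threshold. We do not use their results.

## III. Statistical properties of the pair weights

### A. Bounded energies

By (3), $P_{ij}\le X_{ij}/(1+X_{ij})$. For the uniform law of [1], all weights are thus at most $1/(1+e^{-2.5/T})<1$. A gap exists at every $T>0$, though it is extremely small at low temperature. For that law, $T_{gap}$ marks a crossover and $\mu(T)$ is an effective exponent.

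### B. Exponential energies

For the exponential law, the singularities observed in [1] are exact.

**Proposition 1.** *Take the exponential law with any $\Lambda\ge0$ and $T>0$, and put $\mu=T$.*

*(i) The weights $w_1,\dots,w_n$ of a base with $n$ given partners have, on the region $0<1-\sum_a w_a\le\min_a w_a$, the joint density*

$$\mathrm{const}\times\prod_{a=1}^n w_a^{-1-\mu}\,\Big(1-\sum_{a=1}^n w_a\Big)^{n\mu-1}.\tag{6}$$

*In particular, $P_1(w)=\mathrm{const}\times w^{-1-\mu}(1-w)^{\mu-1}$ for $w>1/2$.*

*(ii) For each $\mu'>\max(1,\mu)$ there is a constant $C$, independent of $N$, such that*

$$\Omega_N\ge C^{-1}h_N^{\mu'}N^{2-2\mu'}.\tag{7}$$

*Proof.* Write $Z_N=Z'+\sum_aX_aZ_a$, where $X_1,\dots,X_n$ are the Boltzmann factors of the $n$ pairs. The coefficients satisfy $Z_a\le Z'$ and do not depend on these factors.

We have $\mathbb P(X\ge x)=e^{-\Lambda}x^{-\mu}$ for $x\ge1$. So the variables $y_a=X_aZ_a/Z'$ have a density proportional to $\prod_a y_a^{-1-\mu}$ on $[1,\infty)^n$. The substitution $y_a=w_a/(1-\sum w)$ has Jacobian $(1-\sum w)^{-n-1}$, which gives (6). At most one weight of a base exceeds 1/2, so the formula for $P_1$ follows.

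For $n=1$ and $w\ge1/2$, the same computation gives

$$\mathbb P(P_{ij}\ge w)=e^{-\Lambda}\Big(\frac{1-w}{w}\Big)^{\mu}\,\mathbb E\chi_{ij}^\mu .\tag{8}$$

Hence $\mathbb E\chi_{ij}^\mu\le C\,\mathbb EP_{ij}^2$. Also $P_{ij}\le(X_{ij}\chi_{ij})^{\mu/\mu'}$ and $\mathbb EX^{\mu/\mu'}<\infty$. By Jensen's inequality, $\mathbb EP_{ij}\le C(\mathbb EP_{ij}^2)^{1/\mu'}$. Hölder's inequality in (4) now gives (7). ∎

Formula (6) is the density that produces the Derrida–Flyvbjerg singularities of Lévy sums [10].

When $\mu<4/3$, we may take $\mu'<4/3$ in (7). Then $h_N\sim N^{1/2}$ forces $\Omega_N\to\infty$. For this law, the two high-temperature criteria of [1] cannot both hold below $\mu=4/3$.

## IV. Study of spatial properties

### A. A criterion for the molten phase

We measure the strength of the disorder by

$$\Theta_p=\mathbb E|X-m|^p/m.\tag{9}$$

**Theorem 1.** *Let $4/3<k<p_0\le2$. There is $\Theta=\Theta(k,p_0)>0$ such that every law with $m\le4$ and $\Theta_{p_0}\le\Theta$ satisfies*

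$$\mathbb E\ln Z_N=Nf-\tfrac32\ln N+O(1),\tag{10}$$

$$C^{-1}d^{-3/2}\le\mathbb EP_{ij}\le\|P_{ij}\|_k\le Cd^{-3/2},\tag{11}$$

*with $C$ independent of $i,j,N$. Consequently $h_N\asymp N^{1/2}$ and $\sup_N\Omega_N<\infty$.*

The proof is in Section V. The threshold $\Theta$ does not depend on $m$, which is essential because $m$ may tend to zero in the dilute limit.

### B. Rare helices

For an integer $L\ge1$ and a level $\tau>e^{2Lf}$ with $\mathbb P(X\ge\tau)>0$, put

$$\varpi=1-\mathbb P(X<\tau)^{L^2},\qquad \mu_*=\inf_{L,\tau}\frac{\ln(1/\varpi)}{\ln\tau-2Lf},\tag{12}$$

with $\inf\emptyset=\infty$. We have $\varpi<1$, since $X\ge\tau$ almost surely would give $2f\ge\ln\tau$.

**Theorem 2.** *For any law, at any temperature where the model is molten,*

$$\mu_*\ge\tfrac43 .$$

*If also $\mu_*<\infty$, then $\Psi_N(k)\ge N^{-3\mu_*/2-o(1)}$ for every $k\ge1$.*

*Proof.* Fix $L$, $\tau$ and a small $\eta>0$. A *window* consists of two disjoint intervals, its arms, each made of $r=O(\ln N)$ cells of $L$ bases. The $s$-th cell of the left arm faces the $s$-th cell from the end of the right arm. The window is *strong* if every two facing cells are joined by some pair with $X\ge\tau$. This has probability $\varpi^r$.

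Let $Z^{in}$ and $Z^{out}$ refer to the bases between and outside the arms. Let $Z^0$ be $Z_N$ with all pairs joining the two arms forbidden. These three quantities are jointly independent of whether the window is strong, and $Z^0\ge Z^{in}Z^{out}$. For a strong window,

$$Z_N\ge Z^0+\tau^rZ^{in}Z^{out}.\tag{13}$$

If the inside and the outside each contain at least $N/5$ bases, (2) gives

$$\mathbb E\ln\frac{Z_N}{Z^{in}Z^{out}}=2rLf+\left(\tfrac32+o(1)\right)\ln N.\tag{14}$$

*The bound on $\mu_*$.* Take $r=\lfloor(2-\eta)\ln N/\ln(1/\varpi)\rfloor$. Pack $[N/8,N/4]$ with disjoint left arms and $[3N/4,7N/8]$ with disjoint right arms. Among all the resulting windows, the number $\mathcal N$ of strong ones is binomial, with mean at least $N^{\eta/2}$ for large $N$.

Put $W=\mathcal N/\mathbb E\mathcal N$. Summing the logarithm of (13) over strong windows and using (14), we get

$$\mathbb E[(W-1)\ln Z_N]\ge r(\ln\tau-2Lf)-\left(\tfrac32+o(1)\right)\ln N .$$

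The partition functions $Z_1,Z_2$ of the two halves of the chain are independent of $W$. On the left we may therefore replace $\ln Z_N$ by $\Delta=\ln(Z_N/Z_1Z_2)$. This variable lies in $[0,\ln Z_N]$ and has mean $(\frac32+o(1))\ln N$. The left side is thus at most

$$\eta\,\mathbb E\Delta+N^2\|\ln Z_N\|_2\,\mathbb P(W>1+\eta)^{1/2}.$$

Here $\|\ln Z_N\|_2=O(N)$, so the last term tends to zero by Chernoff's bound. Hence

$$(2-\eta)\frac{\ln\tau-2Lf}{\ln(1/\varpi)}\le\frac32(1+\eta).$$

Letting $\eta\to0$ gives $\mu_*\ge4/3$.

*The bound on $\Psi_N$.* Now let $r$ be the smallest integer with

$$r\ln\tau\ge(1+\eta)\left[2rLf+\left(\tfrac32+\eta\right)\ln N\right].$$

Apply Markov's inequality to $\ln(Z^0/Z^{in}Z^{out})\ge0$. By (14), we have $Z^0\le\tau^rZ^{in}Z^{out}$ with probability at least $\eta/2$. By (13), $Z_N\ge2Z^0$ with probability at least $\eta\varpi^r/2$. On that event, some pair joining the arms has weight at least $1/(2r^2L^2)$.

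Start the left arm at base 1, and sum over starting points of the right arm in $[N/3,2N/3]$. Each pair length is counted at most $r^2L^2$ times. Therefore

$$\Psi_N(k)\ge C^{-1}\varpi^r(\ln N)^{-2k-2}.$$

Let $\eta\to0$ and optimize over $L$ and $\tau$. ∎

### C. Location of the transition

**Theorem 3.** *Take any of the three laws of Section II D, and let $0<\eta<1/3$. For all sufficiently large $\Lambda$:*

*(i) the model is not molten at any $T>0$ with $\mu(T)\le\frac43-\eta$;*

*(ii) at every $T$ with $\mu(T)\ge\frac43+\eta$, it is molten, $h_N\asymp N^{1/2}$, and $\Omega_N$ is bounded.*

*(iii) Fix in addition a value $\mu>4/3$ of the index. For all sufficiently large $\Lambda$, and every $k\ge1$ with $\min(k,\mu)\le2$,*

$$N^{-\frac32\min(k,\mu)-\eta}\le\Psi_N(k)\le N^{-\frac32\min(k,\mu)+\eta}\qquad\text{for large }N.$$

*Proof.* We establish two claims.

**Claim A.** *If $4/3<p\le2$ and $p<\mu_0$, then $m\le4$, and $\Theta_p\to0$ as $\Lambda\to\infty$, uniformly in $\mu\ge\mu_0$.*

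*Gaussian law.* With $\beta=1/T=2\Lambda/(\mu+1)$, we have $m=e^{-\beta^2\mu/2}$ and

$$\Theta_p\le 2\,\mathbb EX^p/m=2e^{-\beta^2(p-1)(\mu-p)/2}.$$

This tends to zero uniformly for $\mu_0\le\mu\le\Lambda^{3/2}$. For larger $\mu$ we have $\beta\le2\Lambda^{-1/2}$, and then $\Theta_p\le(e^{\beta^2}-1)^{p/2}\to0$.

*Exponential law.* Here $m=e^{-\Lambda/\mu}\mu/(\mu-1)$ and $|X/m-1|\le(1+E)e^{E/\mu}/\mu$. So $\Theta_p\le Ce^{-(p-1)\Lambda/\mu}\mu^{-p}\le C'\Lambda^{-p}$.

*Binary law.* Here $1\le m\le2$ and $\Theta_p\le2e^{-\Lambda(1-p/\mu)}$.

**Claim B.** *If $\mu_0>1$, then $\mu_*\le\mu_0+o(1)$ as $\Lambda\to\infty$, uniformly in $\mu\le\mu_0$.*

*Gaussian law.* Now $\beta\to\infty$ uniformly. Choose $L=\lceil m^{-1/2}\rceil$ and $\ln\tau=\frac{\beta^2}{2}(2\mu_0-\mu-1)$, so that $X\ge\tau$ means $\Lambda-\epsilon\ge\mu_0\beta$.

By (1), $2Lf\le8$ if $\mu\ge0$, and $2Lf\le\ln(9m)$ if $\mu<0$. Also $\varpi\ge\frac12\min(1,L^2\mathbb P(X\ge\tau))$. With $\mu_+=\max(\mu,0)$, we obtain

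$$\mu_*\le\frac{\mu_0^2-\mu_+}{2\mu_0-\mu_+-1}+o(1)=1+\frac{(\mu_0-1)^2}{2\mu_0-\mu_+-1}+o(1)\le\mu_0+o(1).$$

*Exponential law.* Taking $L=1$ and $\tau\to\infty$ gives $\mu_*\le\mu$ for every $\Lambda$.

*Binary law.* Take $L=1$ and $\tau=e^{\Lambda/\mu}$. Then $e^{2f}\le9m\le9(1+e^{-\Lambda}\tau)$, so $\mu_*\le\Lambda/(\Lambda/\mu_0-\ln18)$.

Part (i) follows from Claim B and Theorem 2. Part (ii) follows from Claim A and Theorem 1.

For the upper bound in (iii), apply (11) with a moment order just below $\min(\mu,2)$, and use $P_{ij}\le1$. For the lower bound, (11) and Jensen's inequality give $\Psi_N(k)\ge C^{-1}N^{-3k/2}$. Theorem 2 and Claim B give $\Psi_N(k)\ge N^{-3\mu/2-\eta}$. ∎

For $4/3<\mu<2$ and large $\Lambda$, both $\Psi_N(2)/\Psi_N(1)$ and $\Psi_N(1)^2/\Psi_N(2)$ tend to zero. In this range the two-replica parameter $\Theta_2$ is infinite or diverges with $\Lambda$, yet the model is molten.

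## V. Stability of the molten phase

This section proves Theorem 1. Put

$$x_{ij}=X_{ij}/m,\quad \xi_{ij}=x_{ij}-1,\quad c=m^{-1/2}\ge\tfrac12,\quad u=c+2,\quad\langle n\rangle=1+n/u .$$

We multiply $Z_I$ by $m^{-|I|/2}$, so that a pair has weight $x_{ij}$ and an unpaired base has weight $c$. The hypothesis becomes

$$\mathbb E|\xi|^{p_0}\le\Theta\,c^{2p_0-2}.\tag{15}$$

Fix $p\in(k,p_0)$ and put $b=3p/4>1$. We shall choose, in this order, a large $q\ge\max(14,2p/(2-p))$, a small $\gamma\in(0,1)$ and a small $\Theta$. Until Section V E, constants do not depend on $u$, on $\gamma$ or on any length.

### A. A partition function with open ends

Write $\lambda=2-2\cos\phi$. The Chebyshev polynomials $U_s(\lambda)=\sum_{j=0}^se^{i(s-2j)\phi}$ are the classical tool for counting lattice paths above a wall. They are orthonormal on $[0,4]$ for $d\sigma=\frac1{2\pi}\sqrt{\lambda(4-\lambda)}\,d\lambda$, and

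$$U_aU_{a'}=U_{|a-a'|}+U_{|a-a'|+2}+\dots+U_{a+a'}.\tag{16}$$

In a word of $\{+,0,-\}^I$, match $+$ and $-$ as opening and closing brackets. Give the word a factor $c$ for each $0$ and a factor $x_{ij}$ for each matched pair.

The unmatched letters are some minuses followed by some pluses, and the stretches they delimit are secondary structures. So the total weight of the words with $j$ unmatched minuses and $s-j$ unmatched pluses does not depend on $j$. Call it $Z_I^{(s)}$, and define

$$V_I(\lambda)=\sum_{\text{words}}\text{weight}\times e^{i\phi(\#_+-\#_-)}=\sum_sZ_I^{(s)}U_s(\lambda).\tag{17}$$

Put

$$v_I=V_I(0),\qquad\varphi_I=V_I/v_I,\qquad\rho_I=\Big(\int\varphi_I^2\,d\sigma\Big)^{1/2}.$$

Then $|\varphi_I|\le1$ on $[0,4]$, and $Z_I=\int V_I\,d\sigma$. A single base has $V=u-\lambda$. As before, a subscript $n$ refers to an interval of length $n$.

Two facts follow directly from the sum over words. First, if $I$ is the concatenation of $I'$ and $I''$ and all weights between them equal 1, then $V_I=V_{I'}V_{I''}$. Second, with $(i,j)$ denoting the bases strictly between $i$ and $j$,

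$$\partial V_I/\partial x_{ij}=Z_{(i,j)}V_{I\setminus[i,j]}.\tag{18}$$

For $i=\min I$, they give

$$V_I=(u-\lambda)V_{I\setminus\{i\}}+\sum_j\xi_{ij}Z_{(i,j)}V_{I\setminus[i,j]}.$$

After iteration, $\lambda$ appears only through one factor $u-\lambda$ for each base not covered by a chosen interval $[i,j]$. Expanding these factors yields

$$\varphi_I(\lambda)=\sum_{M\subset I}\Big(-\frac\lambda u\Big)^{|M|}R_M,\qquad R_M=\frac{u^{|M|}\,v_{J_0}\cdots v_{J_{|M|}}}{v_I}.\tag{19}$$

Here $J_0,\dots,J_{|M|}$ are the *gaps* of $M$: the consecutive, possibly empty, intervals into which $M$ cuts $I$.

### B. Cutting the chain into pieces

Let $\Phi=\sum_\Gamma\Phi^\Gamma\prod_{e\in\Gamma}\xi_e$ be a polynomial that is affine in each pair weight. Define

$$S(\Phi)=\sum_\Gamma g^{2|\Gamma|}|\Phi^\Gamma|^p,\qquad g=\gamma u^{p-1}.\tag{20}$$

**Lemma 1.** *Let $\Theta$ be small enough, depending only on $p,p_0,q,\gamma$.*

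*(a) We have $\mathbb E|\Phi|^p\le S(\Phi)$.*

*(b) Suppose that $\Phi>0$ and $0\le\partial\Phi/\partial x_e\le c^{-2}\Phi|_{x_e=0}$ for all $e$ and all nonnegative weights. Then*

$$\mathbb E(\Phi^\emptyset/\Phi)^q\le S(\Phi)/(\Phi^\emptyset)^p .$$

The proof is in the Appendix. The right side of (b) contains only the first power of $S$, however large $q$ is. This is what will close the induction.

Both $v_I$ and $Z_I$ satisfy the assumption of (b). Indeed, replacing a given matched pair by two zeros is injective and leaves all other matched pairs unchanged.

For an interval $B$, define

$$\begin{aligned}
G_B&=\sum_{M\subset B}(\gamma/u)^{|M|}R_M^p\sum_{i=0}^{|M|}\prod_{j\ne i}\rho_{J_j}^p,\\
A_B&=\sum_{M\subset B}(\gamma/u)^{|M|}R_M^p\prod_{j\ge0}\rho_{J_j}^p,\\
F_B(\lambda)&=\sum_{M\subset B}(\gamma/u)^{|M|}R_M^p\,|\varphi_{J_0}(\lambda)|^p\prod_{j\ge1}\rho_{J_j}^p .
\end{aligned}\tag{21}$$

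Let $\tilde F_B$ be the mirror image of $F_B$, in which the last gap is singled out. It has the same law as $F_B$.

**Lemma 2.** *Partition $I$ into $K\ge2$ consecutive pieces $B_1,\dots,B_K$, and put $\Pi=\prod_iv_{B_i}$. Fix the weights inside the pieces, and take the weights between different pieces as the variables. Then $V_I^\emptyset=\prod_iV_{B_i}$, and*

$$S(v_I)\le\Pi^p\prod_iG_{B_i},\qquad S(Z_I)\le\Pi^pA_{B_1}A_{B_K}\prod_{1<i<K}G_{B_i}.\tag{22}$$

*For $K=2$ we also have $S(V_I(\lambda))\le\Pi^pF_{B_1}(\lambda)\tilde F_{B_2}(\lambda)$.*

*Proof.* The coefficient $V_I^\Gamma$ vanishes unless $\Gamma$ is a non-crossing set of disjoint arches, each joining two different pieces. The endpoints of $\Gamma$ cut each piece into gaps.

Each gap is either exterior to all arches or lies directly under one of them. Two gaps of the same piece never lie in the same region, since an arch separating them would lie inside that piece. Hence (18) and the product rule give

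$$V_I^\Gamma(\lambda)=\prod_{J\text{ exterior}}V_J(\lambda)\;\prod_{e\in\Gamma}\int\prod_{J\text{ directly under }e}V_J\,d\sigma .$$

In each integral, apply the Cauchy–Schwarz inequality to the first and last gaps under the arch, and use $|V_J|\le v_J$ for the others. Every endpoint of $\Gamma$ then gives a factor $\rho_Jv_J$ to the gap on its inner side.

Within a piece, all closing endpoints precede all opening endpoints. So these gaps are distinct, and exactly one gap in each piece receives no factor $\rho_J$. The endpoints and the positions of these exceptional gaps determine $\Gamma$. Since

$$g^{|M|}\prod_jv_{J_j}^p=(\gamma/u)^{|M|}R_M^pv_B^p,$$

summing over $\Gamma$ gives the first bound.

The exceptional gap of $B_1$ is its first gap, and that of $B_K$ is its last. Both are exterior. For $Z_I^\Gamma=\int V_I^\Gamma d\sigma$, apply Cauchy–Schwarz to these two gaps as well. This gives the second bound. When $K=2$ they are the only exterior gaps, which gives the third. ∎

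The pieces are independent, so Lemma 1(b) implies

$$\mathbb E(\Pi/v_I)^q\le\prod_i\mathbb EG_{B_i},\qquad\text{while}\qquad\mathbb E(v_I/\Pi)=1.\tag{23}$$

### C. Induction on the length

Put $y_n(\lambda)=\mathbb E\varphi_n(\lambda)^2\le1$ and $z=n\lambda/u$.

**Lemma 3.** *If $\gamma$ is small enough, then for all $n\ge1$ and $\lambda\in(0,4]$,*

$$\mathbb EG_n\le1+\sqrt\gamma,\qquad y_n(\lambda)\le(4/z)^{7/4}.\tag{24}$$

*Proof.* Assume (24) for all lengths smaller than $n$. The constants below depend only on $p$.

*Step 1: the factors $R_M$.* Let $M$ have $r\ge1$ points. Its points and its nonempty gaps form a partition into at most $3r$ pieces. All are shorter than $n$, except when $n=1$, where $R_M=1$. By (23),

$$\mathbb ER_M^q\le(1+\sqrt\gamma)^{3r}\le8^r.\tag{25}$$

Also $\mathbb ER_M\ge1$, by (23) and Jensen's inequality. Hence $\|R_M-1\|_2^2\le\mathbb ER_M^2-1\le\sqrt\gamma\,8^r$. With $\varphi_n^0=(1-\lambda/u)^n$, formula (19) gives

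$$\|\varphi_n(\lambda)-\varphi_n^0(\lambda)\|_2\le\gamma^{1/4}e^{3z}.\tag{26}$$

Since $\lambda/u\le8/5$, we also have $|\varphi_n^0|\le e^{-z/4}$.

*Step 2: the bound on $G_n$.* Integrating the induction hypothesis against $d\sigma\le\sqrt\lambda\,d\lambda$ gives $\|\rho_j\|_2^p\le C\langle j\rangle^{-b}$ for $0\le j<n$. Because $p>4/3$,

$$u^{-1}\sum_{j\ge0}\langle j\rangle^{-b}\le C .$$

Distinct gaps are independent, and $1/q+1/2\le1/p$. By Hölder's inequality, any product over gaps of $M$ satisfies

$$\mathbb E\Big[R_M^p\prod\rho_J^p\Big]\le8^r\prod\|\rho_J\|_2^p .$$

In $G_n$, we sum freely over the lengths of the $r$ gaps that carry a factor $\rho$. For small $\gamma$ this gives

$$\mathbb EG_n\le1+\sum_{r\ge1}(r+1)(C\gamma)^r\le1+\sqrt\gamma .$$

*Step 3: the bound on $F_n$.* If $r\ge1$ and $|J_0|=j$, the longest of the other $r$ gaps has $\langle|J|\rangle\ge\langle n-j\rangle/(2r)$. Summing freely over the remaining lengths gives

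$$\mathbb EF_n(\lambda)\le y_n^{p/2}+\frac{C\gamma}u\sum_{0\le j<n}y_j^{p/2}\langle n-j\rangle^{-b}.$$

Since $7p/8>7/6$, we have $\sum_{j<n}y_j^{p/2}\le Cu/\lambda$. Splitting the sum at $j=n/2$ yields

$$\mathbb EF_n(\lambda)\le y_n^{p/2}+C\gamma\big(\langle n\rangle^{-b}/\lambda+z^{-7p/8}\big).\tag{27}$$

The same estimate holds for all smaller lengths. For $z\ge1$, its last term is at most $C\gamma/z$.

*Step 4: the bound on $y_n$.* Let $z_0=12^7$. We have $e^{-z/4}\le\frac12(4/z)^{7/8}$ for all $z>0$. So for $z\le z_0$, the bound follows from (26) when $\gamma$ is small.

For $z>z_0$ we have $n\ge2$. Cut the interval into halves of lengths $n_1,n_2\ge n/3$, and put $R=\Pi/v_n$. By Lemma 1(a) and Lemma 2,

$$\mathbb E|\varphi_n/R|^p\le\mathbb EF_{n_1}\,\mathbb EF_{n_2}.\tag{28}$$

By (27), each factor is at most $(12/z)^{7/6}+C\gamma/z\le2/z$. Now use $|\varphi_n|\le1$, Hölder's inequality and $\mathbb ER^{7p}\le4$:

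$$y_n\le\mathbb E|\varphi_n|^{7p/8}\le\big(\mathbb E|\varphi_n/R|^p\big)^{7/8}\big(\mathbb ER^{7p}\big)^{1/8}\le2(2/z)^{7/4}\le(4/z)^{7/4}.$$

This completes the induction. ∎

We record two consequences. First, singling out the longest gap as in Step 3 gives $\mathbb EA_n\le C\langle n\rangle^{-b}$. So for every partition into $K\ge2$ pieces,

$$\mathbb E(\Pi/v_I)^q\le2^K,\qquad \mathbb E(Z_I/\Pi)^p\le\mathbb E\frac{S(Z_I)}{\Pi^p}\le C2^K\langle|B_1|\rangle^{-b}\langle|B_K|\rangle^{-b}.\tag{29}$$

Second, uniformly in $n$ and $u$,

$$\mathbb E\int|\varphi_n-\varphi_n^0|\,d\sigma\le\omega(\gamma)\,(u/n)^{3/2},\qquad\omega(\gamma)\to0\text{ as }\gamma\to0.\tag{30}$$

To prove (30), fix $z_1\ge2$ and use (26) for $z\le z_1$. For $z>z_1$, (27) and (28) give

$$\mathbb E|\varphi_n|\le\|R\|_4\|\varphi_n/R\|_p\le C\big(z^{-7/4}+\gamma\langle n\rangle^{-3/2}\lambda^{-2/p}\big).$$

The function $\lambda^{-2/p}$ is $\sigma$-integrable, again because $p>4/3$. Hence (30) holds with

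$$\omega=C\big(\gamma^{1/4}e^{3z_1}z_1^{3/2}+z_1^{-1/4}+\gamma\big).$$

It remains to let $z_1\to\infty$ slowly as $\gamma\to0$.

### D. Lower bound on the closed partition function

**Lemma 4.** *There is an absolute constant $C_*$ with the following property. Given $Q\ge1$, take $q$ large enough and then $\gamma$ small enough. For all $n\ge1$ and $K\ge100$, there is a deterministic partition of $\{1,\dots,n\}$ into at most $K$ pieces whose product $\Pi_K=\prod_Bv_B$ satisfies*

$$\mathbb P\big(Z_n<e^{-C_*K}\langle n\rangle^{-3/2}\Pi_K\big)\le Ce^{-QK}.\tag{31}$$

*Proof.* Put $\ell=\lfloor n/K\rfloor$ and $L=\lfloor\kappa\sqrt{\ell/u}\rfloor$, where $\kappa$ is a small absolute constant.

Suppose first that $L<32$. Then $n/u\le CK$ with $C$ absolute. Replacing the unmatched letters of each word by zeros shows that

$$v_n\le(1+2/c)^nZ_n\le e^{10n/u}Z_n .$$

With the partition into a single piece and $C_*$ large, the event in (31) is empty.

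Suppose now that $L\ge32$. We use $K$ pieces of length $\ell$ or $\ell+1$. The constants $c_1,c_2,C_1$ below are positive and absolute.

*Good pieces.* Since $\ell/u$ is large, each piece has

$$\int\varphi_B^0\,d\sigma\asymp(u/\ell)^{3/2},\qquad\int\lambda|\varphi_B^0|\,d\sigma\le C(u/\ell)^{5/2}.$$

Moreover $|U_s/(s+1)-1|\le s^2\lambda/2$. For small $\kappa$, the coefficient of $U_s$ in $\varphi_B^0$ is therefore at least $2c_1(s+1)L^{-3}$ for all $s\le L$.

Call $B$ *good* if $\int|\varphi_B-\varphi_B^0|\,d\sigma\le c_1L^{-3}$, and *bad* otherwise. By (30), a piece is bad with probability at most $C\omega(\gamma)$. The coefficients of $\varphi_B$ in the basis $(U_s)$ are always nonnegative. Since $|U_s|\le s+1$, for a good piece they dominate those of

$$c_1L^{-3}D,\qquad D=\sum_{s\le L}(s+1)U_s .$$

*Bad pieces.* For a polynomial $\sum_sa_sU_s$ with $a_s\ge0$, call $(s+1)a_s$ its *mass* at $s$. The total mass is its value at $\lambda=0$.

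Put $\lambda_L=2-2\cosh(1/L)$ and $H_B=\varphi_B(\lambda_L)\ge1$. By (19) and (25),

$$\|H_B\|_q\le\big(1+16/(uL^2)\big)^{\ell+1}\le C .$$

Let $\mathcal E$ be the event $\prod_{B\text{ bad}}(eH_B)\le e^{K/100}$. Markov's inequality with exponent $q/2$, independence and Cauchy–Schwarz give

$$\mathbb P(\mathcal E^c)\le e^{-qK/200}\big(1+C^q\sqrt{\omega(\gamma)}\big)^K\le e^{-QK},$$

provided $q\ge200(Q+1)$ and $\gamma$ is small.

On $\mathcal E$, at most $K/100$ pieces are bad. The product of their polynomials $\varphi_B$ has total mass 1. Since $U_s(\lambda_L)\ge\frac14(s+1)e^{s/(2L)}$, its mass on $s>KL/10$ is at most $4e^{-K/25}<\frac12$.

*Closing the chain.* For every $a\ge0$, the polynomial $U_aD/(a+1)$ has mass at least $c_2L^3$ on $s\le\max(a-L/4,L/2)$. This follows from (16) in two cases.

- If $a\le L/2$, the coefficient of $U_s$ in $U_aD$ equals $(a+1)(s+1)$ for all $s\le L/2$.
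- If $a>L/2$, take $s\in[a-3L/8,a-L/4]$, so that $s\ge a/4$. Every term of $D$ with index in $[3L/8,L/2]$ and the parity of $a+s$ contributes. The coefficient of $U_s$ is thus at least a constant times $L^2$.

On $\mathcal E$, multiply the product over bad pieces by all the good $\varphi_B$ except one. There are more than $0.4K$ such factors. Each keeps a fraction at least $c_1c_2$ of the mass and lowers its range by $L/4$, until the range is $s\le L/2$. Integrating against the last good factor gives

$$Z_n^\emptyset/\Pi_K=\int\prod_B\varphi_B\,d\sigma\ge e^{-C_1K}L^{-3}\qquad\text{on }\mathcal E .$$

*Weights between pieces.* The event $\mathcal E$ depends only on the weights inside pieces. Lemma 1(b) and (29) therefore give

$$\mathbb E\big[(Z_n^\emptyset/Z_n)^q\,\mathbf 1_{\mathcal E}\big]\le e^{pC_1K}L^{3p}\,C2^K\langle\ell\rangle^{-3p/2}\le Ce^{(2C_1+1)K}.$$

If $q\ge Q+2C_1+1$, it follows that $\mathbb P(\mathcal E,\ Z_n<e^{-K}Z_n^\emptyset)\le Ce^{-QK}$. Since $L^{-3}\ge\langle n\rangle^{-3/2}$, this proves (31). ∎

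### E. End of the proof of Theorem 1

Define $\varepsilon>0$ by $1/k=1/p+2\varepsilon$. Take $Q=(C_*+3)/\varepsilon$, and choose $q\ge1/\varepsilon$, then $\gamma$, then $\Theta$, as required by Lemmas 1, 3 and 4. These choices depend only on $k$ and $p_0$. From now on, constants may depend on the law of $X$.

*Free energy.* For two adjacent intervals, (23), (29) and Jensen's inequality give

$$0\le\mathbb E\ln v_n+\mathbb E\ln v_{n'}-\mathbb E\ln v_{n+n'}\le\ln4 .$$

So $\mathbb E\ln v_n$ differs from a linear function of $n$ by $O(1)$.

Applied to two halves, (29) and Hölder's inequality give $\mathbb E(Z_n/v_n)\le Cn^{-3/2}$. Conversely, (31) and $\mathbb E(v_n/\Pi_K)=1$ give

$$\mathbb P\big(Z_n/v_n<e^{-(C_*+1)K}\langle n\rangle^{-3/2}\big)\le Ce^{-K}\qquad(K\ge100).$$

Hence $\mathbb E\ln(Z_n/v_n)=-\frac32\ln n+O(1)$, which proves (10).

*Lower bound on pair probabilities.* By (3) and (10), $\mathbb E\ln\chi_{ij}\ge-\frac32\ln d-C$. Also $P_{ij}\ge\frac12\min(X_{ij},1)\chi_{ij}$. Independence and Jensen's inequality give the lower bound in (11).

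*Upper bound on pair probabilities.* Rotate the chain so that $i=1$, and put $I=(1,j)$ and $I'=(j,N]$. Let $K^*$ be the least $K\ge100$ for which the event in (31), with $n=N$, does not occur. Then $K^*$ is finite, and $\mathbb P(K^*=K)\le Ce^{-QK}$.

Refine the $K$-th partition by isolating the bases 1 and $j$. Then halve the longest piece of $I$, and that of $I'$, whenever it has at least two bases. The product of the $v_B$ becomes $\Pi'=u^2\Pi_I\Pi_{I'}$. Only a bounded number of cuts were added, so $\|\Pi'/\Pi_K\|_q\le C$ by (29).

Rotate $I$ so that its two halves become its first and last pieces. This changes neither $Z_I$ nor $\Pi_I$. Each half has length at least $|I|/(3K)$, so (29) gives

$$\|Z_I/\Pi_I\|_p\le C3^K\langle|I|\rangle^{-3/2}.$$

If no piece was halved, then $|I|\le K$. The same bound then follows directly from (29), or is trivial when $|I|\le1$. It holds likewise for $I'$.

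On the event $K^*=K$,

$$P_{1j}\le x_{1j}\cdot\frac{Z_I}{\Pi_I}\cdot\frac{Z_{I'}}{\Pi_{I'}}\cdot\frac{\Pi'}{\Pi_K}\cdot u^{-2}e^{C_*K}\langle N\rangle^{3/2}.$$

The first three factors are independent, so their $L^p$ norms multiply. By Hölder's inequality,

$$\|P_{1j}\mathbf 1_{K^*=K}\|_k\le C\,9^Ke^{(C_*-\varepsilon Q)K}d^{-3/2}=C\,(9e^{-3})^Kd^{-3/2}.$$

Summing over $K$ proves (11).

Finally, (4) and (11) give $h_N\asymp N^{1/2}$. Since $P_{ij}^2\le P_{ij}^k$, they also give $\Omega_N\le C\sum_dd^{1-3k/2}<\infty$. ∎

## VI. Summary and conclusions

For the Gaussian, exponential and binary laws, the dilute limit has the following phase diagram.

(i) For $\mu<4/3$, the model is not molten.

(ii) For $4/3<\mu<2$, it is molten with $\zeta=1/2$, but the weights of long pairs are multifractal. The overlap exponent $3\mu/2$ varies continuously between 2 and 3.

(iii) For $\mu>2$, it is molten, and the overlap exponent tends to the homopolymer value 3.

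The transition thus lies strictly between the point $\mu=1$ suggested by the Random Energy Model and the point $\mu=2$ where the second moment becomes large.

For exponential energies, $\mu$ is exactly the exponent introduced in [1], and the observables $h_N$ and $\Omega_N$ give the same threshold as the free energy. For that law, in the regime of Theorem 1, formula (8) and the bound on $\mathbb E\ln\chi_{ij}$ give $\mathbb P(P_{ij}\ge w)\ge C_w^{-1}d^{-3\mu/2}$ for every $w<1$. Frozen pairs therefore occur at all lengths above $T_c$, with power-law probability.

Several questions remain open.

- The value of $T_c$ is exact only as $\Lambda\to\infty$. At finite $\Lambda$ we have not shown that the shrinking window around $\mu=4/3$ contains a single transition.
- Below the transition we prove that (2) fails, but we derive neither the glass exponent $\zeta\approx0.67$ nor the correlation length exponent.
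- Theorems 1 and 2 apply to the uniform law of [1], but there they do not determine $T_c$. By analogy with [9], we conjecture that for this law too the moments of $d^{3/2}P_{ij}$ start to diverge at order 4/3 exactly at the transition.

## Appendix: Proof of Lemma 1

### 1. Positive moments

For $1<p\le2$ and real $a,y$, we have

$$|a+y|^p\le|a|^p+p\,\mathrm{sgn}(a)|a|^{p-1}y+2|y|^p .$$

As in the von Bahr–Esseen inequality [11], apply this to one variable at a time. It gives $\mathbb E|\Phi|^p\le S(\Phi)$ for any independent centred variables such that

$$2\,\mathbb E|\xi_e|^p\le g^2=\gamma^2u^{2p-2}.\tag{A1}$$

Interpolating between $\mathbb E|\xi|\le2$ and (15) gives $\mathbb E|\xi|^p\le2\Theta^{(p-1)/(p_0-1)}u^{2p-2}$. So (A1) holds for small $\Theta$, and (a) follows.

### 2. Negative moments

We compare a negative moment of $\Phi$ with a positive moment in a stronger auxiliary disorder. The idea and its tensorization come from reverse hypercontractivity [12,13]. Put

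$$s_0=\frac1{1+c^2}\le\frac45,\qquad r=\frac q{q+p-1}<1,\qquad\|Y\|_{-q}=(\mathbb EY^{-q})^{-1/q}.$$

*One variable.* Let $0<s\le s_0$. For $y\ge-4/5$ we have $(1+y)^{-q}\le1-qy+C|y|^{p_0}$. With (15), this gives

$$\mathbb E(1+s\xi)^{-q}\le1+C\Theta\,s^{p_0}s_0^{1-p_0}.$$

For $0<\delta\le1/4$, let $Y\ge0$ have the tail

$$\mathbb P(Y>y)=\delta s_0\min\big(1,(s_0y)^{-p_0}\big),\qquad y>0,$$

and put $\xi'=Y-\mathbb EY$. Since $\mathbb EY\le4\delta\le1$, we have $\xi'\ge-1$. Moreover,

$$\mathbb E|\xi'|^p\le2\,\mathbb EY^p=\frac{2p_0\,\delta}{p_0-p}\,s_0^{1-p}\le C\delta u^{2p-2}.$$

For $y\ge-1$ we have $(1+y)^r\le1+ry-(1+r-2^r)\mathbf 1_{y\ge1}$, where $1+r-2^r>0$. The event $Y>2/s$ implies $s\xi'\ge1$. Therefore

$$\mathbb E(1+s\xi')^r\le1-\tfrac14(1+r-2^r)\,\delta\,s^{p_0}s_0^{1-p_0}.$$

Choose $\delta$ so small that $\xi'$ satisfies (A1). Then choose $\Theta$ small compared with $\delta$. Uniformly in $c$, we obtain

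$$\|1+s\xi\|_{-q}\ge\|1+s\xi'\|_r\qquad(0\le s\le s_0).\tag{A2}$$

*Many variables.* As a function of one variable, $\Phi$ is a positive multiple of $1+s\xi_e$ with $0\le s\le s_0$, by the assumption of (b).

Apply (A2) to the last variable $\xi_n$. Then apply the reverse Minkowski inequality with exponent $-q/r$ to $\Phi^r$. This gives

$$\|\Phi(\xi)\|_{-q}\ge\Big\|\,\|\Phi(\xi_{<n},\xi_n')\|_{L^r(\xi_n')}\Big\|_{L^{-q}(\xi_{<n})}\ge\Big\|\,\|\Phi(\xi_{<n},\xi_n')\|_{L^{-q}(\xi_{<n})}\Big\|_{L^r(\xi_n')}.$$

For fixed $\xi_n'\ge-1$, the polynomial in the other variables satisfies the same assumption. By induction, $\|\Phi(\xi)\|_{-q}\ge\|\Phi(\xi')\|_r$, where the $\xi_e'$ are independent copies of $\xi'$.

*Conclusion.* Normalize $\Phi^\emptyset=1$, so that $\mathbb E\Phi(\xi')=1$. Hölder's inequality gives $\mathbb E\Phi(\xi')^r\ge(\mathbb E\Phi(\xi')^p)^{-(1-r)/(p-1)}$. Our choice of $r$ makes $q(1-r)=r(p-1)$. Hence

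$$\mathbb E\Phi(\xi)^{-q}\le\big(\mathbb E\Phi(\xi')^r\big)^{-q/r}\le\mathbb E\Phi(\xi')^p\le S(\Phi),$$

where the last step uses (A1) for $\xi'$. This proves (b). ∎

## References

[1] C. Monthus and T. Garel, *Freezing transition of the random bond RNA model: statistical properties of the pairing weights*, arXiv:cond-mat/0611611.

[2] R. Bundschuh and T. Hwa, Phys. Rev. E **65**, 031903 (2002).

[3] M. Lässig and K. J. Wiese, Phys. Rev. Lett. **96**, 228101 (2006).

[4] F. David and K. J. Wiese, *Field theory of the RNA freezing transition*, arXiv:0906.1472.

[5] W. D. Baez, K. J. Wiese and R. Bundschuh, Phys. Rev. E **99**, 022415 (2019).

[6] P.-G. de Gennes, Biopolymers **6**, 715 (1968).

[7] M. R. Evans and B. Derrida, J. Stat. Phys. **69**, 427 (1992).

[8] R. Viveros, *Directed polymer in γ-stable random environments*, arXiv:1903.05058.

[9] S. Junk and H. Lacoin, *Strong disorder and very strong disorder are equivalent for directed polymers*, arXiv:2402.02562.

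[10] B. Derrida and H. Flyvbjerg, J. Phys. A **20**, 5273 (1987).

[11] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[12] C. Borell, Math. Z. **180**, 225 (1982).

[13] E. Mossel, K. Oleszkiewicz and A. Sen, *On reverse hypercontractivity*, arXiv:1108.1210.
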